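\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\title[Cyclotomic matrices by bordering]{An elementary classification of the integer symmetric matrices of spectral radius at most $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of McKee and Smyth's
classification of the integer symmetric matrices whose eigenvalues lie
in $[-2,2]$, including its versions for signed graphs and for charged
signed graphs. An explicit bordering formula enlarges such a matrix
until no vertex has degree $3$, after which orthogonality of columns
determines its structure. The proof uses no root systems, no lists of
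excluded subgraphs and no computer.
\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be a symmetric matrix with integer entries. It is called
\emph{cyclotomic} if its eigenvalues all lie in $[-2,2]$ or,
equivalently, if
\[
D=4I-A^2
\]
is positive semi-definite. Our purpose is to derive the classification
of cyclotomic matrices directly from this property of $D$.

Smith \cite{Smi} found the cyclotomic adjacency matrices of graphs in
1970, and McKee and Smyth \cite{MS} settled the general case in 2007
(Theorems \ref{T:signed}--\ref{T:matrix} below; see also their book
\cite{MSbook}). The proof in \cite{MS} rests on the classification of
line systems \cite{CGSS}, a computer search in $\mathcal E_8$, two lists
of excluded subgraphs, and a second computer search for the charged
case. Greaves \cite{G} extended the classification to the Gaussian and
Eisenstein integers, using Gram vectors together with excluded subgraphs
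that are dealt with by exhaustive growing. Taylor \cite{T} treated other
imaginary quadratic rings, taking the integer case as known.

All the maximal examples satisfy $A^2=4I$, and matrices with this
property are much easier to analyse. Weighing matrices of weight $4$
were classified by Chan, Rodger and Seberry \cite{CRS}, and there are
direct treatments of signed graphs with $A^2=4I$ in \cite{GF,HTW}. The
difficulty is to get from an arbitrary cyclotomic matrix to one of
these.

Our main observation is that if a vertex has degree $3$, then its column
of $D$ can be attached to $A$ as a new row and column. With the right
diagonal entry the new matrix is again cyclotomic, and the rank of $D$
goes down. The same formula attaches a null vector of $A$ with four
entries $\pm1$. When neither step is available we call the graph
\emph{saturated} (Section \ref{S:saturate}). Saturated graphs are rigid
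enough to be found by hand (Sections \ref{S:linked} and
\ref{S:unlinked}), and this replaces the line systems, the excluded
subgraphs and the searches.

Several ingredients have precedents. Enlarging graphs that have a vertex
of degree less than $4$ is also part of Taylor's strategy \cite{T}. The
bordering formula is a compression of Halmos's dilation \cite{H}; see
Section \ref{S:dilation}. Greaves and Stani\'c \cite[Section 5]{GS}
study the recovery of a signed graph with eigenvalues $\pm\lambda$ after
one or two vertices have been deleted, so that $\lambda^2I-A^2$ has rank
at most $2$. The chains of Section \ref{S:linked} and the normalisation
around a vertex in Section \ref{S:unlinked} adapt standard arguments for
signed graphs with two eigenvalues, as in \cite{GS,LMT}. No result from
any of these papers is assumed.

\section{Graphs, equivalence and maximality}
We use the terminology of \cite{MS}. The indices of an integer symmetric
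matrix $A=(a_{vw})$ are its \emph{vertices}. We identify each vertex $v$
with the corresponding standard basis vector, so that $Av$ is a column
of $A$. The \emph{degree} of $v$ is $d(v)=|Av|^2$, and $v$ is
\emph{full} if $d(v)=4$. The \emph{neighbours} of $v$ form the set
$N(v)=\{w:a_{vw}\ne0\}$. The matrix is \emph{indecomposable} if this
adjacency relation is connected.

If all entries lie in $\{0,\pm1\}$, we regard $A$ as a \emph{charged
signed graph}, or simply a \emph{graph}. A vertex $v$ is \emph{charged}
if $a_{vv}\neq0$, and \emph{neutral} otherwise. A \emph{signed graph} is
a graph with no charges. Note that \emph{a charged vertex is one of its
own neighbours}, so that $d(v)=|N(v)|$ in every graph.

A matrix \emph{contains} its principal submatrices, which for graphs are
the (induced) \emph{subgraphs}. An indecomposable cyclotomic matrix is
\emph{maximal} if no larger one contains it. Indecomposable matrices $A$
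and $A'$ are \emph{equivalent} if $A'=\pm R^TAR$ for a signed
permutation matrix $R$. Thus we may relabel the vertices, negate $A$,
and \emph{switch} at a vertex $v$, that is, replace the basis vector $v$
by $-v$.

\section{Main results}
\subsection{The infinite families}
Take vertices $t_i,t_i'$ for $1\le i\le k$, and form the orthogonal
basis $p_i=t_i+t_i'$, $q_i=t_i-t_i'$. Put
$L=\sum_{i=1}^{k-1}(q_ip_{i+1}^T+p_{i+1}q_i^T)$. This joins $t_i$
positively, and $t'_i$ negatively, to both $t_{i+1}$ and $t'_{i+1}$.
Define
\begin{align*}
T_{2k}&=L+q_kp_1^T+p_1q_k^T &&(k\ge3),\\
C_{2k}^{\alpha\beta}&=L+\alpha\,p_1p_1^T+\beta\,q_kq_k^T
&&(k\ge2,\quad \alpha,\beta\in\{0,\pm1\}).
\end{align*}
Equivalently, these are the matrices $A$ with
\begin{equation}\label{E:chain}
Aq_i=2p_{i+1},\qquad Ap_{i+1}=2q_i\qquad(1\le i<k)
\end{equation}
and, respectively,
\begin{equation}\label{E:ends}
Ap_1=2q_k,\ \ Aq_k=2p_1\qquad\text{or}\qquad
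Ap_1=2\alpha p_1,\ \ Aq_k=2\beta q_k.
\end{equation}
We abbreviate superscripts $\pm1$ to $\pm$. Clearly $T_{2k}$,
$C_{2k}^{++}$ and $C_{2k}^{+-}$ have square $4I$.

\subsection{The sporadic graphs}
The signed graph $S_{14}$ has vertices $i$ and $i'$ for
$i\in\mathbb Z/7\mathbb Z$. There are positive edges from $i$ to $i'$,
$(i+1)'$, $(i+3)'$, and a negative edge from $i$ to $(i-1)'$. (This
description is due to Chapman; see \cite{MS}.) The signed hypercube
$S_{16}$ has as vertices the subsets $X$ of $\{1,2,3,4\}$. For
$i\notin X$, the edge from $X$ to $X\cup\{i\}$ has sign
$(-1)^{|\{j\in X:\,j<i\}|}$. In both graphs two distinct vertices are
joined either by no path of length $2$, or by exactly two, of opposite
signs. Hence both have square $4I$.

For the charged examples let $\one=(1,1,1)^T$, $J=\one\one^T$, and
\[
B=\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix},\qquad
P_0=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix}.
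\]
For $P\in\{I,P_0\}$ and $\eps=\det P$ we have
\begin{equation}\label{E:B}
B^T=-B,\qquad \ker B=\mathbb R\one,\qquad B^TB=3I-J,\qquad PB=\eps BP.
\end{equation}
Define
\[
S_7=\begin{pmatrix}1&\one^T&0\\ \one&-I&B\\0&B^T&I-J\end{pmatrix},
\qquad
S(P)=\begin{pmatrix}1&\one^T&0&0\\ \one&-P&B&0\\
0&B^T&\eps P&\one\\0&0&\one^T&-\eps\end{pmatrix},
\]
and put $S_8=S(I)$, $S_8'=S(P_0)$. By \eqref{E:B}, all three have square
$4I$. Up to equivalence, our graphs are those of the same names in
\cite{MS}.

\subsection{The classification}
The following are Theorems 1--3 of \cite{MS}.

\begin{theorem}[Signed graphs]\label{T:signed}
Up to equivalence, the maximal connected cyclotomic signed graphs are
\begin{enumerate}
\item[(i)] $T_{2k}$ for $k\ge3$;
\item[(ii)] $S_{14}$ and $S_{16}$.
\end{enumerate}
Each connected cyclotomic signed graph is equivalent to a subgraph of
one of these.
\end{theorem}

\begin{theorem}[Charged signed graphs]\label{T:charged}
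Up to equivalence, the maximal connected cyclotomic charged signed
graphs are those of Theorem \ref{T:signed}, together with
\begin{enumerate}
\item[(i)] $C_{2k}^{++}$ and $C_{2k}^{+-}$ for $k\ge2$;
\item[(ii)] $S_7$, $S_8$ and $S_8'$.
\end{enumerate}
Each connected cyclotomic charged signed graph is equivalent to a
subgraph of one of these maximal graphs.
\end{theorem}

\begin{theorem}[Integer matrices]\label{T:matrix}
Up to equivalence, the maximal indecomposable cyclotomic matrices are
\begin{enumerate}
\item[(i)] the graphs of Theorems \ref{T:signed} and \ref{T:charged};
\item[(ii)] $(2)$ and $\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$.
\end{enumerate}
Each indecomposable cyclotomic matrix is equivalent to a principal
submatrix of one of these.
\end{theorem}

\section{Simplifications}

\begin{lemma}\label{L:full}
In a cyclotomic matrix $A$, all degrees are at most $4$. If $v$ is full,
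then $Av\cdot Aw=0$ for every vertex $w\ne v$.
\end{lemma}
\begin{proof}
We have $D_{vv}=4-d(v)$, and $D_{vw}=-Av\cdot Aw$ for $w\ne v$. A
diagonal entry of a positive semi-definite matrix is non-negative, and
if it vanishes then so does its row.
\end{proof}

It is convenient to call a graph \emph{standard} if it is equivalent to
a subgraph of a graph listed in Theorem \ref{T:signed} or
\ref{T:charged}, where we insist on Theorem \ref{T:signed} if it has no
charges. Our task is to show that all connected cyclotomic graphs are
standard.

\begin{lemma}\label{L:easy}
Every $C_{2k}^{\alpha\beta}$ is standard. So is every connected graph
whose degrees are at most $2$.
\end{lemma}
\begin{proof}
Deleting the last pair of vertices from $T_{2k+2}$ gives $C_{2k}^{00}$.
Deleting an end pair from $C_{2k+2}^{\alpha\beta}$ gives
$C_{2k}^{0\beta}$ or $C_{2k}^{\alpha0}$. So for the first claim we may
suppose that $\alpha\beta\ne0$. Negating $C_{2k}^{\alpha\beta}$ and
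switching at all $t_i,t_i'$ with $i$ even changes the signs of $\alpha$
and $\beta$, so we may take $\alpha=1$, as required.

A connected graph with degrees at most $2$ is a path with no charges
except perhaps at its ends, or an uncharged cycle. A single vertex is
clearly standard. A longer path can be switched to the subgraph
$t_1,\dots,t_k$ of $C_{2k}^{\alpha\beta}$, where $\alpha,\beta$ are its
end charges. A cycle can be switched to have at most one negative edge,
and is then the subgraph $t_1,t_2,\dots,t_k$ or $t_1',t_2,\dots,t_k$ of
$T_{2k}$.
\end{proof}

\section{Bordering, and reduction to saturated graphs}\label{S:saturate}

\begin{lemma}[Bordering]\label{L:border}
Let $A$ be cyclotomic, and let $x$ be a real vector with $x\cdot Dx=1$.
Put
\[
b=Dx,\qquad c=-b\cdot Ax,\qquad
A'=\begin{pmatrix}A&b\\b^T&c\end{pmatrix}.
\]
Then $4I-A'^2$ is positive semi-definite, and has smaller rank than $D$.
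\end{lemma}
\begin{proof}
Let $E=D-bb^T$. The Cauchy--Schwarz inequality for the form $D$ gives
$(b\cdot z)^2\le z\cdot Dz$ for all $z$, so $E$ is positive
semi-definite. Its kernel contains both $\ker D$ and $x$, so
$\rank E<\rank D$. Put $y=-Ax$. Since $A$ commutes with $D$, and
$A^2x=4x-b$, we have
\[
Ey=-Ab-cb,\qquad y\cdot Ey=A^2x\cdot b-c^2=4-|b|^2-c^2.
\]
The lemma follows, because these identities say that
\[
4I-A'^2=\begin{pmatrix}E&Ey\\y^TE&y^TEy\end{pmatrix}
=\begin{pmatrix}I\\y^T\end{pmatrix}E\begin{pmatrix}I&y\end{pmatrix}.
\qedhere
\]
\end{proof}

Call a connected cyclotomic graph \emph{saturated} if
\begin{enumerate}
\item[(S1)] no vertex has degree $3$, and
\item[(S2)] $Ab\ne0$ whenever $b$ has four entries $\pm1$ and all other
entries $0$.
\end{enumerate}
Both conditions are preserved by equivalence.

\begin{proposition}\label{P:saturate}
Every connected cyclotomic graph is contained in a saturated graph. If
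the former has no charges, then the latter can be chosen to have none.
\end{proposition}
\begin{proof}
If $d(v)=3$, apply Lemma \ref{L:border} with $x=v$. Then $b$ and $c$ are
integral, and $b$ has entry $1$ at $v$. If instead $b$ violates (S2),
apply the lemma with $x=b/4$; here $Dx=b$, $x\cdot Dx=1$ and $c=0$. In
both cases $A'$ is an indecomposable cyclotomic matrix. Its new column
has an entry $\pm1$, so by Lemma \ref{L:full} it has none of larger
modulus, and $A'$ is a graph. The rank of $D$ drops at each step, so
after finitely many steps we reach a saturated graph.

If $A$ has zero diagonal, then $z\cdot Az$ is even for every integer
vector $z$. In the first case $c=Av\cdot A(Av)-4v\cdot Av$ is then even,
and so is $0$. Thus no charge is introduced.
\end{proof}

\section{Saturated graphs with linked doublets}\label{S:linked}
In this section and the next, $G$ is a saturated graph with matrix $A$,
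and $G$ has at least one full vertex.

A \emph{doublet} is a vector with two entries $\pm1$ and all others $0$.
For each doublet $p$ there is, up to sign, just one doublet $p^*$ with
the same support that is orthogonal to $p$. Doublets $p$ and $q$,
possibly equal, are \emph{linked} if $q\cdot Ap=4$. This is a symmetric
relation. We show that the presence of linked doublets leads to the
infinite families.

\begin{lemma}\label{L:linked}
Let $p$ and $q$ be linked. Then $Ap=2q$, and $Ap^*=2s$, where $s$ is
either $0$ or a doublet whose support is disjoint from that of $q$. The
two vertices in the support of $p$ have the same neighbours, namely the
vertices in the supports of $q$ and $s$.
\end{lemma}
\begin{proof}
As $|Ap|^2\le4|p|^2=8$, we have $|Ap-2q|^2=|Ap|^2-16+8\le0$, so $Ap=2q$.
Write $p=e+f$ and $p^*=e-f$, where $e$ and $f$ are vertices up to sign.
The vectors $Ae$ and $Af$ have entries in $\{0,\pm1\}$ and sum to $2q$.
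Hence $Ae=q+s$ and $Af=q-s$, where $s$ vanishes on the support of $q$.
Both vertices have degree $2+|s|^2$, so $|s|^2\in\{0,2\}$ by (S1).
\end{proof}

\begin{lemma}\label{L:disjoint}
If $G$ has linked doublets, then it has linked doublets with disjoint
supports.
\end{lemma}
\begin{proof}
Let $p$ and $q$ be linked, and suppose that their supports share exactly
one vertex. By Lemma \ref{L:linked}, applied to both $p$ and $q$, the
three vertices involved have the same neighbours, and these include all
three of them. So they are charged and mutually adjacent. Two of them,
say $v$ and $w$, have the same charge $\alpha$, and then
$r=v+\alpha a_{vw}w$ is linked to $\alpha r$.

It remains to treat linked $p,q$ with the same support. In Lemma
\ref{L:linked} we then have $s\ne0$, since otherwise $G$ would consist
of two vertices of degree $2$. So $p^*$ and $s$ are as required.
\end{proof}

\begin{proposition}\label{P:families}
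If $G$ has linked doublets, then it is equivalent to some $T_{2k}$ or
$C_{2k}^{\alpha\beta}$.
\end{proposition}
\begin{proof}
Take a longest sequence $X_1,\dots,X_k$ of disjoint pairs of vertices,
with orthogonal doublets $p_i,q_i$ supported on $X_i$, such that $q_i$
is linked to $p_{i+1}$ for $1\le i<k$. By Lemma \ref{L:disjoint},
$k\ge2$. By Lemma \ref{L:linked}, \eqref{E:chain} holds, and $Aq_k=2s$
with $s$ zero or a doublet. For $i<k$, the symmetry of $A$ gives
\[
s\cdot q_i=q_k\cdot p_{i+1}=0,\qquad s\cdot p_{i+1}=q_k\cdot q_i=0.
\]
Each of $X_1,\dots,X_k$ thus supports a doublet orthogonal to $s$, so
none meets the support of $s$ in exactly one vertex. If $s\ne0$, its
support must therefore equal some $X_i$, or we could lengthen the
sequence. The displayed relations now leave only
$s\in\{0,\pm p_1,\pm q_k\}$. The same argument at the other end shows
that $\frac12Ap_1$ also lies in this set.

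It follows that no vertex of $X_1\cup\dots\cup X_k$ has a neighbour
outside this union, which is therefore all of $G$. Since linking is
symmetric, one of the alternatives in \eqref{E:ends} holds, after
replacing $q_k$ by $-q_k$ if necessary; this does not affect
\eqref{E:chain}. The vectors $t_i=(p_i+q_i)/2$ and $t_i'=(p_i-q_i)/2$
are the vertices of $G$ up to sign, so $G$ has the form claimed. In the
first alternative $k\ge3$, since $k=2$ would give $At_1=2t_2$.
\end{proof}

\section{Saturated graphs without linked doublets}\label{S:unlinked}
We now suppose that $G$ has no linked doublets, and obtain the sporadic
graphs.

\subsection{The neighbourhood of a full vertex}
Let $v\ne w$ have common neighbours $x\ne y$. Then
\begin{equation}\label{E:negative}
a_{vx}a_{wx}=-a_{vy}a_{wy},
\end{equation}
for if both products were equal to $\theta$, then $v+\theta w$ would be
linked to $a_{vx}x+a_{vy}y$. In particular, \emph{two distinct vertices
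have at most two common neighbours}.

Let $u$ be full. We \emph{normalise at $u$} by making all the nonzero
entries of $Au$ equal to $1$: negate $A$ if $a_{uu}=-1$, and then switch
at other neighbours of $u$ as needed. Suppose that $w\ne u$ has a
neighbour in $N(u)$. Since $Aw\cdot Au=0$, it has exactly two, and is
joined to them with opposite signs. We think of $w$ as an edge between
these two neighbours. This defines an ordinary graph $K(u)$ on the four
vertices of $N(u)$. It has no multiple edges, since their ends would
have three common neighbours, counting $u$. A vertex $v\in N(u)$ has
degree $d(v)-1$ in $K(u)$, and by (S1) this is $0$, $1$ or $3$.

\begin{lemma}\label{L:local}
The graph $K(u)$ is the complete graph $K_4$ or the star $K_{1,3}$.
\end{lemma}
\begin{proof}
If two vertices of $K(u)$ have degree $3$, then all four do. If just one
does, then $K(u)$ is a star. If none does, then $N(u)$ splits into pairs
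$\{v_1,v_2\}$ and $\{v_3,v_4\}$ with no edge of $K(u)$ between them. But
then $A(v_1+v_2)=2u=A(v_3+v_4)$, contrary to (S2).
\end{proof}

\subsection{Some full vertex is charged}

\begin{proposition}\label{P:charged}
If $G$ has a charged full vertex, then it is equivalent to $S_7$ or to a
subgraph of $S_8$ or $S_8'$.
\end{proposition}
\begin{proof}
Normalise at such a vertex $u$, and write $N(u)=\{u,v_1,v_2,v_3\}$. Each
$v_i$ is joined positively to $u$, so it has exactly one neighbour among
$v_1,v_2,v_3$, with sign $-1$. The block of $A$ on the $v_i$ is thus
$-P$ for a symmetric permutation matrix $P$. After relabelling,
$P\in\{I,P_0\}$. Put $\eps=\det P$.

If $K(u)$ is a star, then its centre is $u$ and the $v_i$ have degree
$2$ in $G$. So $A$ is the leading $4\times4$ block of $S(P)$.

Otherwise $K(u)=K_4$, and the $v_i$ are full. Let $w_i$ be the edge of
$K(u)$ that avoids $u$ and $v_i$. As vertices of $G$, the $w_i$ lie
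outside $N(u)$. After switching at them, the block with rows $v_i$ and
columns $w_j$ is $B$. This accounts for all the neighbours of the $v_i$.
Let $Q$ be the block on the $w_i$. The relations $Av_i\cdot Aw_j=0$ say
that $BQ=PB$, so $B(Q-\eps P)=0$ by \eqref{E:B}. The symmetric matrix
$Q-\eps P$ therefore has constant columns, and so is a multiple of $J$.
As $Q$ has entries in $\{0,\pm1\}$, either $Q=\eps P$ or $Q=\eps(P-J)$.

Suppose that $Q=\eps P$. Each $w_i$ has three neighbours among the seven
vertices found, so by (S1) it is full, with one neighbour elsewhere.
Since $B^TB+Q^2=4I-J$, the seven vertices contribute $-1$ to
$Aw_i\cdot Aw_j$ for $i\ne j$. The extra neighbours must therefore be a
single vertex $z$, joined to all the $w_i$ with the same sign, which we
switch to $1$. Now $0=Az\cdot Aw_1=\eps+a_{zz}$. All eight vertices have
four neighbours among themselves, so $A=S(P)$.

Suppose that $Q=\eps(P-J)$. The seven vertices then have four neighbours
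each among themselves, so they make up $G$. If $P=I$, we have $S_7$. If
$P=P_0$, then all of $N(v_1)=\{v_1,u,w_2,w_3\}$ is charged. Starting
again from $v_1$ in place of $u$, we arrive at the seven-vertex case
with $P=I$.
\end{proof}

\subsection{Every full vertex is neutral}

\begin{proposition}\label{P:neutral}
If every full vertex of $G$ is neutral, then $G$ is equivalent to
$S_{14}$ or to a subgraph of $S_{16}$.
\end{proposition}
\begin{proof}
Suppose first that $K(u)$ is a star for every full $u$. Fix such a $u$,
and let $K(u)$ have centre $v$, leaves $x_1,x_2,x_3$ and corresponding
edges $y_1,y_2,y_3$. Then $v$ is full, $N(v)=\{u,y_1,y_2,y_3\}$ and
$N(x_i)=\{u,y_i\}$. The star $K(v)$ has centre $u$, so $d(y_i)=2$ and
$N(y_i)=\{v,x_i\}$. Being neutral, $v$ is none of $u,y_1,y_2,y_3$. So it
has no neighbour in $N(u)$, and our eight vertices are distinct. Thus
$G$ consists of three quadrilaterals sharing the edge $uv$. By
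\eqref{E:negative} the signs round each quadrilateral have product $-1$,
which determines $G$ up to switching. The three squares through an edge
of $S_{16}$ form such a subgraph.

We may now suppose that $K(u)=K_4$ for some full $u$, and normalise at
$u$. Its neighbours $v_1,\dots,v_4$ are full, and hence neutral. No two
of them are adjacent. Indeed, each has either no neighbour in $N(u)$ or
two with opposite signs, so an edge of $G$ within $N(u)$ would lie on a
cycle with alternating signs. This would be a $4$-cycle, whose opposite
vertices would have three common neighbours.

The six edges of $K(u)$ therefore form a set $W$ of new vertices
$w_{ij}$ $(i<j)$. Switch so that $w_{ij}$ is joined positively to $v_i$
and negatively to $v_j$, and direct this edge of $K(u)$ from $v_i$ to
$v_j$. For each vertex $y\notin\{u,v_1,\dots,v_4\}$, let $f_y$ be the
part of $Ay$ supported on $W$. The relations $Ay\cdot Av_i=0$ say that
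$f_y$ is a \emph{flow} on $K_4$: at each $v_i$, inflow equals outflow.
Its values lie in $\{0,\pm1\}$, so it uses no edges or two edges at each
$v_i$. Hence $f_y$ is zero, or is the unit flow round a triangle or a
quadrilateral.

Let $Y=\{y:f_y\ne0\}$. It is disjoint from $W$, since a vertex of $W$
already has two neighbours outside $W$. Its members are full, by (S1).
They give distinct cycles, since no two have three common neighbours.

\emph{Case 1: none of these cycles is a triangle.} The unit flows round
the three quadrilaterals of $K_4$ are mutually orthogonal. If one of
them, $f$, did not occur up to sign among the $f_y$, it would be
orthogonal to every column of $A$, contrary to (S2). So all three occur.
The $1+4+6+3=14$ vertices found have four neighbours each among
themselves, so they make up $G$. The signs are determined up to
switching in $Y$.

\emph{Case 2: one of the cycles is a triangle.} A triangle and a
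quadrilateral in $K_4$ share exactly a path of length $2$, which would
give $Ay\cdot Ay'=\pm2$ for the corresponding $y,y'\in Y$. So all the
cycles are triangles. Applying (S1) to the vertices of $W$, we see that
an edge lying on one of these triangles lies on a second. Hence all four
triangles occur. For distinct $y,y'\in Y$ we have
$f_y\cdot f_{y'}=\pm1$, whereas $Ay\cdot Ay'=0$. So all members of $Y$
have the same fourth neighbour $z$, and
$a_{yz}a_{y'z}=-f_y\cdot f_{y'}$. The vertex $z$ is new, since the
members of $Y$ are neutral and are not adjacent to $u$ or the $v_i$. The
$1+4+6+4+1=16$ vertices found have four neighbours each among
themselves, so they make up $G$. The signs are determined up to
switching in $Y\cup\{z\}$.

Up to equivalence, then, at most one graph on $14$ vertices and at most
one on $16$ vertices satisfy our hypotheses. But $S_{14}$ and $S_{16}$
do satisfy them. They are saturated because they have square $4I$, and
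by Lemma \ref{L:linked} they have no linked doublets, because no two of
their vertices have the same neighbours.
\end{proof}

\section{Proofs of Theorems \ref{T:signed}, \ref{T:charged} and \ref{T:matrix}}
A saturated graph with no full vertex has all degrees at most $2$, and
is standard by Lemma \ref{L:easy}. One with a full vertex is standard by
Proposition \ref{P:families} and Lemma \ref{L:easy} if it has linked
doublets, and by Propositions \ref{P:charged} and \ref{P:neutral} if it
has none. Proposition \ref{P:saturate} now shows that every connected
cyclotomic graph is standard.

Suppose next that an indecomposable cyclotomic matrix has an entry with
$|a_{vw}|\ge2$. By Lemma \ref{L:full}, $a_{vw}=\pm2$, and rows $v$ and
$w$ each have just one nonzero entry. So the matrix is $\pm(2)$ or
$\pm\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$. This
establishes the last assertion of each theorem.

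In each listed matrix every vertex is full. In a larger indecomposable
matrix one of these vertices would have degree greater than $4$, so the
listed matrices are maximal, by Lemma \ref{L:full}. Conversely, a
maximal matrix or graph is contained in one equivalent to a member of
the appropriate list, and so equals it. The three theorems are proved.
\qed

\section{Final remarks}
\subsection{The origin of the bordering formula}\label{S:dilation}
Over the reals, a cyclotomic matrix $A$ is contained in its Halmos
dilation \cite{H}
\[
\begin{pmatrix}A&D^{1/2}\\D^{1/2}&-A\end{pmatrix},
\]
which has square $4I$ but need not be integral. The matrix $A'$ of Lemma
\ref{L:border} is the compression of this dilation to the span of the
original vertices and the unit vector $(0,D^{1/2}x)$. A failure of (S1)
or (S2) supplies an $x$ for which the compression is integral.

\subsection{The other classifications}
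The further theorems of \cite{MS}, on the open interval $(-2,2)$ and on
unsigned graphs and non-negative matrices, are deduced there from
Theorems \ref{T:signed}--\ref{T:matrix} by examining subgraphs of the
maximal examples. We have not revisited those deductions.

\end{document}
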